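\documentclass[11pt,letterpaper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\bc}{\mathcal{C}}
\newcommand{\bk}{\mathcal{K}}
\newcommand{\bl}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\xa}{x^\ast}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Limits of Computational and Statistical Tradeoffs\\ for Hyperbolic Relaxations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran and Jordan bounded from above the risk of denoising by projection onto a convex relaxation, and deduced that additional data can pay for a cheaper relaxation. We prove a converse, which shows when the additional data are necessary. It applies to every finite signal set and to every relaxation obtained by projecting an affine section of a hyperbolicity cone. This class contains all linear and semidefinite lifts. The bound is unconditional, and it depends on the relaxation only through the logarithm of its degree $d$. For sparse PCA in dimension $p$, Chandrasekaran and Jordan used $O(p^{1/4}\log p)$ samples with the convex hull and $O(\sqrt p)$ samples with the nuclear norm. We show that every hyperbolic relaxation needs $\Omega(\sqrt p/\log^2(dp))$ samples, so that the exponent $1/2$ is optimal up to degree $\exp(p^{o(1)})$. We also show that a hierarchy of linear programs interpolates between the two upper bounds.
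\end{abstract}

\textbf{Keywords}: high-dimensional statistics; convex relaxation; hyperbolic programming; lower bounds

\section*{Introduction}

A statistician with plenty of data can often afford a crude algorithm. To describe this exchange one needs procedures that realize it, and one also needs to know that no procedure of similar cost does much better. This paper supplies results of the second kind for estimators based on convex relaxation.

We work in the setting of Chandrasekaran and Jordan \cite{CJ}. An unknown signal $\xa$ lies in a known set $\bs\subset\R^p$. It is observed $n$ times in independent Gaussian noise of variance $\sigma^2$, so the sample mean is
\[
\bar y=\xa+\tfrac{\sigma}{\sqrt n}\,g,\qquad g\sim\mathcal N(0,I_p).
\]
Given a closed convex set $\bc\supseteq\bs$, the estimator $\hat x_n(\bc)$ is the Euclidean projection of $\bar y$ onto $\bc$. Write $T_\bc(\xa)$ for the tangent cone. The main estimate of \cite{CJ} is
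\begin{equation}\label{eq:upper}
\E\|\xa-\hat x_n(\bc)\|^2\le\frac{\sigma^2}{n}\,\delta(\bc,\xa),
\qquad
\delta(\bc,\xa)=\E\Big(\sup_{v\in T_\bc(\xa),\,\|v\|\le1}\langle g,v\rangle\Big)^2 .
\end{equation}
The tradeoffs in \cite{CJ} come from evaluating \eqref{eq:upper} for a few particular sets $\bc$. They leave open whether some other inexpensive relaxation is as good as the convex hull of $\bs$.

We give a lower bound that holds for all hyperbolic relaxations of degree $d$ at once. These include linear programs with $d$ inequalities and semidefinite programs of order $d$, with arbitrary auxiliary variables. They cover all three families of hierarchies proposed in \cite{CJ}. In its simplest form the bound reads as follows. Suppose that the signals have norm $\sqrt p$, that $\sigma=1$, and that $X$ is a random element of $\bs$ with mean zero. Then risk at most $1$ requires
\begin{equation}\label{eq:informal}
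n\ \ge\ \frac{c}{\max_{x\in\bs}\|\cos\angle(x,X)\|_{L^r}},\qquad r=4\log_2(dp)+14 .
\end{equation}
Here and below, $c$ and $C$ denote positive absolute constants. Thus, when the signals are nearly orthogonal, every relaxation of moderate degree needs many samples. Theorem~\ref{thm:main} gives the full statement, for all $n$ and $\sigma$.

Of the four examples in \cite{CJ}, sparse PCA is the one in which the sample bounds for the convex hull and for the inexpensive relaxation differ by a power of $p$. We prove that this difference is unavoidable. For polynomial or quasi-polynomial degree, we determine the optimal sample size up to logarithmic factors throughout the range of sparsity. For larger degrees our upper and lower bounds differ by a further factor of $\log d$, which we have not been able to remove.

\paragraph{Related work} For a fixed set $\bc$, the bound \eqref{eq:upper} is sharp as the noise vanishes \cite{OH}. Richard, Obozinski and Vert \cite{ROV} compared the quantity $\delta$ for several specific norms on sparse low-rank matrices. Lower bounds for related problems are known under the planted clique hypothesis \cite{BR}, and for specific hierarchies \cite{WGL,BHK}.

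Lower bounds for arbitrary lifts have mostly concerned worst-case approximation. For semidefinite lifts, see Lee, Raghavendra and Steurer \cite{LRS} and the recent exponential bounds of Kothari and Lin \cite{KL}. The two works closest to ours treat random objectives and linear lifts. Fawzi \cite{Faw} bounded the Gaussian width of polyhedral relaxations of the set of density matrices. Brown-Cohen and Raghavendra \cite{BCR} applied pseudo-calibration directly to linear lifts for random constraint satisfaction problems. Our construction of a feasible point is also an instance of pseudo-calibration, which is due to Barak et al.\ \cite{BHK}. The use of overlap moments comes from the low-degree method \cite{KWB}.

Results on semidefinite lifts do not transfer to hyperbolic ones. Hyperbolicity cones can require spectrahedral representations of exponential size \cite{RRSW}, and a recent preprint gives one with no semidefinite lift at all \cite{OAI}. Saunderson \cite{Sau} obtained obstructions to exact lifts by hyperbolic polynomials whose irreducible factors have small degree. Our main technical contribution is a proof of feasibility for the pseudo-calibrated point that needs no matrix factorization. It rests on the location of the zeros of a hyperbolic polynomial.

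\paragraph{Paper outline} We first define the class of relaxations. We then state the lower bound on the risk and derive it from a positivity result. The following section works out the tradeoffs for sparse PCA and for signed tensors, and the last one lists what remains open. The positivity result is proved in the Supplementary Information.

\section*{Hyperbolic Relaxations}

Let $h$ be a homogeneous polynomial of degree $d\ge1$ on a finite-dimensional real vector space $V$. It is \emph{hyperbolic} with respect to $\be\in V$ if $h(\be)\ne0$ and, for every $a\in V$, the polynomial $z\mapsto h(a-z\be)$ has only real roots. These roots $\lambda_1(a),\dots,\lambda_d(a)$ are the \emph{eigenvalues} of $a$. The \emph{hyperbolicity cone} $\bk$ consists of the points whose eigenvalues are all nonnegative.

We use the following theorem of G{\aa}rding \cite{Gar,Ren}. The set $\bk$ is a closed convex cone, and its interior consists of the points whose eigenvalues are all positive. Moreover, $h$ is hyperbolic with respect to each interior point, with the same cone.

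\begin{definition}
A \emph{hyperbolic relaxation of degree $d$} of $\bs\subset\R^p$ is the closure of a set $\pi(\bk\cap\bl)$ that contains $\bs$. Here $\bk\subseteq V$ is the hyperbolicity cone of a polynomial of degree at most $d$, the set $\bl\subseteq V$ is an affine subspace, and $\pi:V\to\R^p$ is linear.
\end{definition}

The product of $d$ coordinates gives the orthant, and the determinant of a symmetric $d\times d$ matrix gives the semidefinite cone. Degrees add under products of cones, and Renegar's derivative relaxations \cite{Ren} lower the degree. The degree is also the parameter of the barrier $-\log|h|$ used by interior-point methods \cite{Gul}. We place no restriction on the dimension of $V$ or on the cost of evaluating $h$.

As in \cite{CJ}, we compare relaxations at noise level $1$ and risk $1$.

\begin{definition}
Let $n^\ast(\bs,d)$ be the least $n\ge1$ for which some hyperbolic relaxation $\bc$ of degree $d$ satisfies $\sup_{\xa\in\bs}\E\|\xa-\hat x_n(\bc)\|^2\le1$ when $\sigma=1$.
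\end{definition}

\section*{Limits of Estimation via Convex Optimization}

\subsection*{A Lower Bound on the Risk}

\begin{definition}
Let $X$ be a random element of a finite set $\bs\subset\R^p$, with mean $\bar x$, and let $P$ be an orthogonal projection of $\R^p$. The \emph{variance} and the \emph{overlap of order $r$} are
\[
\kappa=\E\|P(X-\bar x)\|^2,\qquad
\Omega_r=\max_{x}\Big(\E\,\big|\langle P(x-\bar x),P(X-\bar x)\rangle\big|^r\Big)^{1/r},
\]
where $x$ ranges over the support of $X$.
\end{definition}

The law of $X$ and the projection $P$ may be chosen freely. We assume $\kappa>0$, which implies $\Omega_r>0$.

\begin{theorem}\label{thm:main}
Let $\bs\subset\R^p$ be a finite set of diameter at most $\Delta$, and let $\bc$ be a hyperbolic relaxation of $\bs$ of degree $d$. Put
\[
r=4\log_2(dp)+14,\qquad N=\frac{\kappa^2}{\Delta^2\,\Omega_r}.
\]
Then for every $\xa\in\bs$, every $n\ge1$ and every $\sigma>0$,
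\[
\Big(\E\|\xa-\hat x_n(\bc)\|^2\Big)^{1/2}\ \ge\
\frac{\frac1{300}\sqrt N-1}{\sqrt n/\sigma+\sqrt p/\Delta}.
\]
\end{theorem}

For large $N$, the risk is therefore at least a constant times $N\min\{\sigma^2/n,\Delta^2/p\}$. The relaxation is allowed to depend on $n$ and $\sigma$.

\begin{corollary}\label{cor:samples}
In the setting of Theorem~\ref{thm:main}, we have $\sqrt{\delta(\bc,\xa)}\ge\frac1{300}\sqrt N-1$. If all signals have norm at most $\sqrt p$, then
\[
n^\ast(\bs,d)\ \ge\ \frac{\kappa^2}{1500^2\,p\,\Omega_r}.
\]
\end{corollary}

\noindent\textbf{Proof}: For the first claim, combine Theorem~\ref{thm:main} with \eqref{eq:upper} and let $\sigma\to0$. For the second, take $\Delta=2\sqrt p$. Risk at most $1$ gives $\frac1{300}\sqrt N\le\sqrt n+\frac32\le\frac52\sqrt n$. $\square$

\medskip
The case $P=I$, $\bar x=0$ and $\kappa=p$ is \eqref{eq:informal}.

\subsection*{A Feasible Point Correlated with the Noise}

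To prove the theorem we find a point of $\bc$ that has a large inner product with $g$. Define polynomials $H_j$ by
\[
\exp\big(\zeta\langle g,y\rangle-\tfrac12\zeta^2\|y\|^2\big)=\sum_{j\ge0}\zeta^jH_j(g,y),
\]
and write $H_{\le D}=H_0+\dots+H_D$. The generating function gives
\begin{equation}\label{eq:hermite}
\E_g\big[H_j(g,y)H_l(g,y')\big]=\mathbf 1_{j=l}\frac{\langle y,y'\rangle^j}{j!},
\qquad
H_j(g+y',y)=\sum_{l=0}^j\frac{\langle y',y\rangle^l}{l!}H_{j-l}(g,y).
\end{equation}
We use $H_{\le D}$ as a weight on the lifts of the signals. The weight takes both signs. The next result says that the weighted average nevertheless lies in the cone, after a small shift.

\begin{proposition}\label{prop:positive}
Let $\bk$ be the hyperbolicity cone of a polynomial of degree $d$. Let $X$ be a random variable with finite support, and attach to each of its values $x$ a point $B(x)\in\bk$ and a vector $Y(x)\in\R^p$. Let $D\ge1$ be an integer, and suppose that
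\begin{equation}\label{eq:overlap}
\max_x\Big(\E_X\big|\langle Y(x),Y(X)\rangle\big|^{2D}\Big)^{1/(2D)}\le\alpha:=\tfrac1{800}.
\end{equation}
Then there is a convex combination $\be$ of the points $B(x)$ such that
\[
\mathbb P_g\Big\{\be+\E_X\big[H_{\le D}(g,Y(X))\,B(X)\big]\notin\bk\Big\}\le\big(5d^2\,2^{-D}\big)^{D+3}.
\]
\end{proposition}

The proof is in the Supplementary Information.

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}}: For each $x\in\bs$ choose $B(x)\in\bk\cap\bl$ with $\pi B(x)=x$. Set
\[
D=\lceil2\log_2((d+1)p)\rceil+4,\qquad t=\sqrt{\alpha/\Omega_r},\qquad Y(x)=tP(x-\bar x).
\]
Since $2D\le r$, condition \eqref{eq:overlap} holds. Write $W=H_{\le D}(g,Y(X))$. Apply Proposition~\ref{prop:positive} to the points $(B(x),1)$ of the cone $\bk\times\R_+$, which has degree at most $d+1$. We obtain a convex combination $\be$ of the $B(x)$ such that
\begin{equation}\label{eq:good}
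\be+\E_X[WB(X)]\in\bk\qquad\text{and}\qquad 1+\E_XW\ge0,
\end{equation}
except with probability at most $(3p^2)^{-2}$. Define
\[
Z=2+\E_XW,\qquad U=2(\pi\be-\xa)+\E_X[W(X-\xa)].
\]
When \eqref{eq:good} holds, we have $Z\ge1$ and the point $(2\be+\E_X[WB(X)])/Z$ lies in $\bk$. It is an affine combination of the $B(x)$, so it also lies in $\bl$. Its image $v=\xa+U/Z$ therefore belongs to $\bc$.

Next we record moments over $g$. For any scalar or vector function $w$, \eqref{eq:hermite} and \eqref{eq:overlap} give
\[
\E_g\big\|\E_X[Ww(X)]\big\|^2\le\max_x\|w(x)\|^2\sum_{j\le D}\frac{\alpha^j}{j!}.
\]
As $\pi\be\in\mathrm{conv}(\bs)$, it follows that $\|Z\|_{L^2}\le3.1$ and $\|U\|_{L^2}\le3.1\Delta$. Only the term $H_1(g,y)=\langle g,y\rangle$ is correlated with $g$, so
\[
\E\langle g,U\rangle=\E_X\langle Y(X),X-\xa\rangle=t\kappa .
\]

Let $\xi=\hat x_n(\bc)-\xa$. The optimality condition for the projection, tested against $v$, reads $\langle\frac{\sigma}{\sqrt n}g-\xi,\,U/Z-\xi\rangle\le0$. Hence \eqref{eq:good} implies
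\[
\langle g,U\rangle\le\|\xi\|\Big(Z\|g\|+\tfrac{\sqrt n}{\sigma}\|U\|\Big).
\]
Let $\mathcal E$ be the event that \eqref{eq:good} fails or that $\|g\|>3\sqrt p$. Gaussian concentration gives $\mathbb P(\mathcal E)\le(3p^2)^{-2}+e^{-2p}\le(3p^2)^{-1}$. Since $\E\|g\|^4\le3p^2$, we get $\E[\mathbf 1_{\mathcal E}\|g\|^2]\le1$. Splitting $\E\langle g,U\rangle$ according to $\mathcal E$ and using the Cauchy--Schwarz inequality, we find
\[
t\kappa\le3.1\Delta+\|\xi\|_{L^2}\Big(9.3\sqrt p+3.1\Delta\tfrac{\sqrt n}{\sigma}\Big).
\]
The left side equals $\Delta\sqrt{N/800}$. Dividing by $9.3\Delta$ and using $9.3\sqrt{800}<300$ completes the proof. $\square$

\section*{Time-Data Tradeoffs}

\subsection*{Preliminaries}

In both examples the signals have norm $\sqrt p$ and $X$ is uniform on $\bs$. The law of $\langle Px,PX\rangle$ is the same for every $x\in\bs$, so centering the two vectors just subtracts the mean of this variable. Consequently
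\begin{equation}\label{eq:center}
\kappa=\E\|PX\|^2-\E\langle Px,PX\rangle,\qquad\Omega_r\le2\,\|\langle Px,PX\rangle\|_{L^r}.
\end{equation}
For upper bounds we use \eqref{eq:upper}. We also use the fact that a nuclear norm ball of $m\times m$ matrices has $\delta\le6m$ at each rank-one boundary point \cite{CRPW}. This ball has a semidefinite lift of order $O(m)$.

\subsection*{Example 1: Sparse PCA}

Let $p=m^2$, and let $\mathcal Z$ be the set of vectors in $\{0,1\}^m$ with exactly $k$ ones. The signal set of Example 3 of \cite{CJ} is
\[
\bs_k=\big\{\tfrac mk\,zz^{\mathsf T}\ :\ z\in\mathcal Z\big\}.
\]

\begin{theorem}\label{thm:spca}
For $2\le k\le m/2$ and $d\ge(2m+1)^4$,
\[
c\min\Big\{\frac{\sqrt p}{\log d},\ \frac{k^2}{\log^2d}\Big\}
\ \le\ n^\ast(\bs_k,d)\ \le\
C\min\Big\{\sqrt p,\ \ k\log p+\frac{k^2\log^2p}{\log d}\Big\}.
\]
\end{theorem}

The upper bound uses the Sherali--Adams hierarchy \cite{SA}. Fix $2\le j\le k$. Consider the linear functionals $\pE$ on functions on $\mathcal Z$ such that $\pE1=1$ and $\pE$ is nonnegative on the indicator of every assignment to at most $2j$ coordinates. Let $\bc_j$ be the set of all matrices $\pE[zz^{\mathsf T}]$. There are at most $(2m+1)^{2j}$ such indicators, and the functions $z_iz_{i'}$ are among them. The values of $\pE$ on the indicators range over an affine section of an orthant. So $\frac mk\bc_j$ is a relaxation of $\bs_k$ of degree $(2m+1)^{2j}$.

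The next result is a convex counterpart of the subexponential algorithms of \cite{DKWB}. Its proof uses subsampling, a standard device for dense optimization problems.

\begin{proposition}\label{prop:sa}
For every $x\in\mathcal Z$, we have $\delta(\bc_j,xx^{\mathsf T})\le Ck^2(\log m)/j$.
\end{proposition}

\noindent\textbf{Proof}: Call a function of $z$ \emph{certified} if it is a sum of nonnegative functions that each depend on at most $2j$ coordinates. Every $\pE$ is nonnegative on certified functions. Identify vectors with their supports, and put $a=z\setminus x$, $b=x\setminus z$ and $u=|a|=|b|$. Let $G$ be a standard Gaussian matrix. Write $G(A,A')$ for the sum of $G_{ii'}$ over $i\in A$ and $i'\in A'$ with $i\ne i'$. Then
\begin{align*}
\langle G,zz^{\mathsf T}-xx^{\mathsf T}\rangle
={}&\sum_i\Big[(z_i-x_i)\big((G+G^{\mathsf T})x\big)_i+(z_i-x_i)^2G_{ii}\Big]\\
&+G(a,a)+G(b,b)-G(a,b)-G(b,a).
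\end{align*}
Define
\[
M_1=\max_i\Big(\big|((G+G^{\mathsf T})x)_i\big|+|G_{ii}|\Big),\qquad
M_2=\max_{1\le|A|,|A'|\le j}\frac{|G(A,A')|}{|A|+|A'|}.
\]
The usual bound on Gaussian maxima gives $\E M_1^2\le Ck\log m$ and $\E M_2^2\le Cj\log m$. The $i$th bracket above is at most $M_1|z_i-x_i|$, so $\pE$ of the sum over $i$ is at most $2M_1\pE u$.

Choose independent uniform $j$-subsets $T\subseteq z$ and $T'\subseteq x$. Put $a'=T\setminus x$ and $b'=T'\setminus z$. The function
\[
\E_{T,T'}\big[M_2(|a'|+|b'|)\pm G(a',b')\big]=\frac{2j}{k}M_2u\pm\frac{j^2}{k^2}G(a,b)
\]
is certified. Indeed, it is a sum over fixed sets $T,T'$ of $\mathbf 1\{T\subseteq z\}$ times a nonnegative function of the coordinates in $T'$. The same argument applies to $G(b,a)$. It applies to $G(a,a)$ and $G(b,b)$ with $j^2/k^2$ replaced by $\frac{j(j-1)}{k(k-1)}\ge\frac{j^2}{2k^2}$. So $\pE$ of each of the four terms is at most $4(k/j)M_2\pE u$ in absolute value.

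Finally, the function
\[
\langle xx^{\mathsf T},xx^{\mathsf T}-zz^{\mathsf T}\rangle-ku=\sum_{i,i'\in x}z_i(1-z_{i'})
\]
is certified. For $v=\pE[zz^{\mathsf T}]$, this gives $\pE u\le\|v-xx^{\mathsf T}\|$. Therefore
\[
\langle G,v-xx^{\mathsf T}\rangle\le\big(2M_1+16(k/j)M_2\big)\,\|v-xx^{\mathsf T}\|\qquad\text{for all }v\in\bc_j .
\]
Thus $\delta(\bc_j,xx^{\mathsf T})\le\E(2M_1+16(k/j)M_2)^2$, and the claim follows because $j\le k$. $\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:spca}}: For the upper bound, use either the nuclear norm ball or Proposition~\ref{prop:sa} with $j=\min\{k,\lfloor\log d/(2\log(2m+1))\rfloor\}$.

The lower bound is trivial for $k<4$, so let $k\ge4$. Take $P(M)=\Pi M\Pi$ with $\Pi=I-\frac1m\mathbf 1\mathbf 1^{\mathsf T}$. Let $J$ be the size of the intersection of a fixed $k$-set with a uniformly random one, and let $\bar J=k^2/m\le k/2$ be its mean. Then
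\[
\langle Px,PX\rangle=\frac{p}{k^2}\,(J-\bar J)^2 .
\]
Expectations of convex functions of $J$ are at most those of a binomial variable with parameters $k$ and $k/m$ \cite[Theorem 4]{Hoe}. Hence $\mathrm{Var}\,J\le\bar J$, and Bernstein's inequality gives $\|J-\bar J\|_{L^{2r}}^2\le C(\bar Jr+r^2)$. By \eqref{eq:center},
\[
\kappa\ge\frac p{k^2}\Big(\frac{k^2}4-\frac k2\Big)\ge\frac p8,\qquad
\Omega_r\le Cp\Big(\frac rm+\frac{r^2}{k^2}\Big).
\]
Corollary~\ref{cor:samples} now gives $n^\ast(\bs_k,d)\ge c\min\{m/r,k^2/r^2\}$ for every $d$. In the stated range we have $r\le C\log d$. $\square$

\medskip
Take $k\asymp p^{1/4}$, the case studied in \cite{CJ}. Then $n^\ast(\bs_k,d)=p^{1/2+o(1)}$ for all $d$ in the range of the theorem with $\log d=p^{o(1)}$. For fixed $0<\beta<1/4$, reducing the sample size to $p^{1/2-\beta}$ requires degree $\exp(cp^{\beta/2})$. A linear program with $\exp(Cp^{\beta}\log^2p)$ inequalities achieves this reduction.

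\subsection*{Example 2: Denoising Signed Tensors}

The price of a tractable relaxation can be larger. Fix an integer $\omega\ge2$, let $m\ge2\omega$ and $p=m^\omega$, and put
\[
\bs=\{a^{\otimes\omega}\ :\ a\in\{-1,+1\}^m\}.
\]
The case $\omega=2$ is the first example of \cite{CJ}. Take $P=I$. The variable $\langle x,X\rangle$ is the $\omega$th power of a sum of $m$ independent signs. By Khintchine's inequality its $L^s$ norm is at most $(\omega sm)^{\omega/2}$ for $s\ge1$. So \eqref{eq:center} gives $\kappa\ge p/2$ and $\Omega_r\le2(\omega r)^{\omega/2}\sqrt p$. Corollary~\ref{cor:samples} yields
\[
n^\ast(\bs,d)\ \ge\ c_\omega\,\frac{\sqrt p}{\log^{\omega/2}(dp)},
\]
where $c_\omega>0$ depends only on $\omega$.

For even $\omega$, each signal is a rank-one $\sqrt p\times\sqrt p$ matrix, so a nuclear norm ball achieves $O(\sqrt p)$ samples. The lower bound is then sharp up to logarithmic factors at polynomial degree. By contrast, $\mathrm{conv}(\bs)$ is a vertex-transitive polytope with at most $2^m$ vertices. The bound of \cite{CJ} for such polytopes, $\delta=O(\log|\bs|)$, shows that it needs only $O(p^{1/\omega})$ samples.

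\subsection*{Some Observations}

Chandrasekaran and Jordan suggested that many intractable convex sets have tractable approximations of nearly the same statistical quality. The two examples mark a limit to this principle. For sparse PCA with $k\asymp p^{1/4}$, and for tensors of order at least three, every hyperbolic relaxation of degree $\exp(p^{o(1)})$ loses a power of $p$ against the convex hull.

Our bounds concern the projection estimator, with the degree of the relaxation as the measure of its cost. They are not bounds on the running time of arbitrary algorithms. In particular, a nonconvex rounding step can exploit the separation between the signals and use fewer samples.

\section*{Conclusions}

The overlap moments of a signal set limit the performance of all of its hyperbolic relaxations. In sparse PCA and for tensors of even order, this limit identifies the optimal exponent of the sample size at every sufficiently large polynomial degree. Two questions remain.

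\paragraph{The full curve at subexponential degree} For $k\asymp p^{1/4}$ we expect the upper bound of Theorem~\ref{thm:spca} to be the truth, up to powers of $\log p$. We have not proved this: our lower bound has $\log^2d$ where the upper bound has $\log d$. It would suffice to prove Proposition~\ref{prop:positive} with $\alpha$ proportional to $D$. Our argument needs $\alpha$ to be bounded, because it requires a shift of $g$ by $Y(x)$ to be a small relative perturbation in the order defined by the cone.

\paragraph{Beyond $\sqrt p$ samples} Comparing the trace and the Frobenius norm of the covariance of $PX$ shows that $\Omega_r\ge\kappa/\sqrt p$. Hence $N\le\sqrt p$. It would be interesting to know whether hyperbolic relaxations of small degree can need nearly $p$ samples on a signal set whose convex hull needs far fewer.

\newpage
\section*{Supplementary Information}

\subsection*{Two Lemmas on Hyperbolic Polynomials}

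Let $h$ be hyperbolic of degree $d$ with respect to $\be$, with cone $\bk$. Write $a\succeq b$ if $a-b\in\bk$. We have $h(\be+\tau a)=h(\be)\prod_i(1+\tau\lambda_i(a))$. Comparing coefficients shows that $\sum_i\lambda_i(a)$ is linear in $a$ and that $\sum_i\lambda_i(a)^2$ is a quadratic form. Define
\[
|a|=\Big(\sum_i\lambda_i(a)^2\Big)^{1/2},\qquad
\nu(a)=\max\{0,-\min_i\lambda_i(a)\}=\min\{s\ge0:a+s\be\succeq0\}.
\]
Thus $|\cdot|$ is a Euclidean seminorm. The function $\nu$ is subadditive and positively homogeneous, and $\nu(\pm a)\le|a|$. For $w\in V+\ii V$ and $b\in V$, let
\[
R(w,b)=\frac{1}{h(w)}\,\frac{d}{d\tau}h(w+\tau b)\Big|_{\tau=0}.
\]
The first lemma collects standard properties of this logarithmic derivative.

\begin{lemma}\label{lem:resolvent}
(a) Suppose that $\Re(\gamma w)\succeq s\be$ for some $s>0$ and some complex $\gamma$ of modulus one. Then $h(w)\ne0$ and $|R(w,b)|\le d|b|/s$.

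(b) For $a\in V$ we have $R(a-z\be,b)=\sum_\lambda\rho_\lambda(a,b)/(\lambda-z)$, where $\lambda$ runs over the distinct eigenvalues of $a$. Each $\rho_\lambda(a,\cdot)$ is a real linear functional that is nonnegative on $\bk$. Moreover, $\rho_\lambda(a,a)$ equals $\lambda$ times the multiplicity of $\lambda$.
\end{lemma}

\noindent\textbf{Proof}: (a) By homogeneity we may take $\gamma=1$. If $\Re w'$ is interior to $\bk$, then $h$ is hyperbolic with respect to $\Re w'$, so $h(w')=\ii^dh(\Im w'-\ii\Re w')\ne0$. This applies to $w'=w+\tau b$ for complex $\tau$ with $|\tau||b|<s$. Now $R(w,b)=-\sum1/\tau_i$, where the sum is over the at most $d$ roots of $\tau\mapsto h(w+\tau b)$. The bound follows.

(b) Part (a) with $\gamma=\pm\ii$ bounds the rational function $z\mapsto R(a-z\be,b)$ by $d|b|/|\Im z|$. So its poles are simple and it vanishes at infinity. This gives the expansion, with coefficients that are real and linear in $b$.

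Let $b\in\bk$ and $\Im z<0$. By (a), $h(a-z\be+\tau b)\ne0$ when $\Im\tau\ge0$. All roots $\tau_i$ thus lie in the lower half-plane, and so $\Im R(a-z\be,b)\le0$. Taking $z=\lambda-\ii s$ with $s\downarrow0$ shows that $\rho_\lambda(a,b)\ge0$. Finally, Euler's identity gives
\[
R(a-z\be,a)=d+zR(a-z\be,\be)=\sum_i\frac{\lambda_i(a)}{\lambda_i(a)-z}.\qquad\square
\]

For an integer $q\ge2$, define
\[
\varphi(a,b)=\sum_{\lambda<0}|\lambda|^{q-1}\rho_\lambda(a,b).
\]
This function is linear in $b$ and positively homogeneous of degree $q-1$ in $a$. By Lemma~\ref{lem:resolvent},
\begin{equation}\label{eq:phi}
\varphi(a,b)\ge0\quad\text{for }b\in\bk,\qquad\qquad\varphi(a,a)\le-\nu(a)^q.
\end{equation}
So $\varphi(a,\cdot)$ separates $a$ from the cone whenever $a\notin\bk$. The second lemma bounds the derivatives of this separating functional along a curve. It is essential that the bound does not involve the positive eigenvalues, which may be very large.

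\begin{lemma}\label{lem:smooth}
Let $a(\zeta)=\sum_{l=0}^D\zeta^lc_l$, with $D\ge1$ and $c_l\in V$. Let $\epsilon>0$ and $\mu\ge0$ satisfy
\[
\nu(c_0\pm\epsilon^{-l}c_l)\le\mu\qquad\text{for }1\le l\le D\text{ and both signs}.
\]
Then $\zeta\mapsto\varphi(a(\zeta),b)$ is $q-2$ times continuously differentiable on the real interval $|\zeta|<1/(8\epsilon)$. On this interval,
\[
\frac1{j!}\Big|\frac{d^j}{d\zeta^j}\varphi(a(\zeta),b)\Big|\le d\,|b|\,(2\mu)^{q-1}(8\epsilon)^j\qquad(0\le j\le q-2).
\]
\end{lemma}

\noindent\textbf{Proof}: The case $\mu=0$ follows from the case $\mu>0$ by a limit. By rescaling $a$ and $\zeta$ we may therefore assume $\mu=\epsilon=1$. Put $w=c_0+\be$. Then $-w\preceq c_l\preceq w$ for $l\ge1$, and in particular $w\succeq0$.

For real $\zeta$ with $|\zeta|<1/8$ it follows that $a(\zeta)+\be\succeq0$. So the negative eigenvalues of $a(\zeta)$ lie in $[-1,0)$, and the residue theorem gives
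\begin{equation}\label{eq:contour}
\varphi(a(\zeta),b)=-\frac1{2\pi\ii}\oint_{|z+1|=1}(-z)^{q-1}R\big(a(\zeta)-z\be,b\big)\,dz .
\end{equation}
The contour passes through $0$, where any singularity of the integrand is removable.

Fix a point $z=\exp(\ii\theta)-1$ of the contour, with $0<\theta<2\pi$. Put $s=\sin(\theta/2)$ and $\gamma=\ii\exp(-\ii\theta/2)$. Then $|z|=2s$ and $\Re\gamma=\Re(-\gamma\exp(\ii\theta))=s$. For complex $\zeta$ we obtain
\[
\Re\big[\gamma(a(\zeta)-z\be)\big]=sw+\sum_{l\ge1}\Re(\gamma\zeta^l)\,c_l+s\be
\ \succeq\ \Big(s-\sum_{l\ge1}|\Re(\gamma\zeta^l)|\Big)w+s\be .
\]
If $|\zeta|\le1/4$ and $|\Im\zeta|\le s/8$, then
\[
\sum_{l\ge1}|\Re(\gamma\zeta^l)|\le\sum_{l\ge1}\big(s|\zeta|^l+l|\zeta|^{l-1}|\Im\zeta|\big)\le\frac s3+\frac{2s}9<s .
\]
By Lemma~\ref{lem:resolvent}(a), the function $\zeta\mapsto R(a(\zeta)-z\be,b)$ is holomorphic on this region and bounded there by $d|b|/s$. The region contains the disc of radius $s/8$ about each real point of modulus less than $1/8$. At such a point, Cauchy's estimate bounds the $j$th derivative of the integrand in \eqref{eq:contour}, divided by $j!$, by
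\[
(2s)^{q-1}\,\frac{d|b|}s\Big(\frac8s\Big)^j\le d\,|b|\,2^{q-1}8^j\qquad(j\le q-2).
\]
This bound is uniform in $\theta$ and $\zeta$, so we may differentiate under the integral. The contour has length $2\pi$, and the lemma follows. $\square$

\subsection*{Proof of Proposition~\ref{prop:positive}}

We allow the points $B(x)$ to be multiplied by weights in $[0,1]$, and we choose the weights that make the violation of the cone constraint as large as possible. A shift of $g$ acts, up to a small error, as another change of weights. The maximal violation therefore controls the quantity $\mu$ in Lemma~\ref{lem:smooth}. A Taylor expansion then bounds the violation by a small multiple of itself.

\paragraph{Normalization} We may assume that every $B(x)$ is interior to $\bk$. Indeed, add $\tau\be_0$ to each $B(x)$, where $\be_0$ is an interior point. Then let $\tau\downarrow0$ along a sequence for which the coefficients of the convex combination converge. Since $\bk$ is closed, Fatou's lemma preserves the bound on the probability.

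Let $\be$ maximize the absolute value of $h$ over the convex hull of the $B(x)$. It is an interior point of $\bk$, and we take all eigenvalues with respect to it. Optimality in the direction $B(x)-\be$ gives $\sum_i\lambda_i(B(x))\le d$. These eigenvalues are positive, so
\[
|B(x)|\le d\qquad\text{for all }x.
\]
Set $q=D+3$, $\epsilon=4\alpha=1/200$ and $\eta=5d^22^{-D}$. We write $\|\cdot\|_q$ for the $L^q$ norm over $g$, using $|\cdot|$ for functions with values in $V$. Inside $\E_X$ we abbreviate $B=B(X)$ and $H_j=H_j(g,Y(X))$.

\paragraph{A moment bound} Gaussian hypercontractivity \cite[Chapter 5]{Jan} states that $\|F\|_q\le(q-1)^{j/2}\|F\|_2$ when $F$ is a combination of Hermite polynomials of total degree $j$. The same holds for $F$ with values in a Euclidean space, because the Ornstein--Uhlenbeck operator $T$ satisfies $|TF|\le T|F|$.

Let $w$ be a real function of $X$, let $X'$ be an independent copy of $X$, and let $j\le D$. By \eqref{eq:hermite},
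\[
\big\|\E_X[wH_jB]\big\|_2^2\le\frac{d^2}{j!}\,\E\Big[|w(X)w(X')|\,|\langle Y(X),Y(X')\rangle|^j\Big]\le\frac{d^2\alpha^j}{j!}\,\E w^2 .
\]
The last step uses $2|w(X)w(X')|\le w(X)^2+w(X')^2$ and \eqref{eq:overlap}. We also have $(16q\alpha)^j/j!\le\exp(16q\alpha)\le4^D$. Hence
\begin{equation}\label{eq:chaos}
\big\|\E_X[wH_jB]\big\|_q\le d\,2^D\,4^{-j}\,(\E w^2)^{1/2}\qquad(0\le j\le D).
\end{equation}

\paragraph{The extremal weight} For a real function $f$ of $X$, put $u_f(g)=\E_X[fH_{\le D}B]$. Define
\[
M=\max_{0\le f\le1}\|\nu(u_f)\|_q .
\]
The maximum is attained by compactness, and we fix a maximizer $f$. We shall prove that $M<\eta$. This suffices: for the constant weight $1$, Markov's inequality then gives $\mathbb P\{\nu(u_1)>1\}\le\eta^q$, which is the assertion.

\paragraph{Shifting the noise} Fix a value $x$ of $X$. Put $y=Y(x)$ and $Q=\langle y,Y(X)\rangle$. By \eqref{eq:hermite},
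\[
u_f(g+\zeta y)=\sum_{l=0}^D\zeta^lc_l(g),\qquad
c_l=\E_X\Big[f\,\frac{Q^l}{l!}\,H_{\le D-l}\,B\Big].
\]
For $1\le l\le D$, split $(Q/\epsilon)^l/l!$ as $w_l+w_l'$, where $w_l$ is supported on $\{|Q|\le\epsilon\}$ and $w_l'$ on the complement. Then $|w_l|\le1/l!$. Also $|w_l'|\le|Q/\epsilon|^D$, so \eqref{eq:overlap} gives $(\E w_l'^2)^{1/2}\le4^{-D}$. We can now write
\[
c_0\pm\epsilon^{-l}c_l=u_{f(1\pm w_l)}\pm E_l,\qquad
E_l=\sum_{j=0}^{D-l}\E_X[fw_l'H_jB]-\sum_{j=D-l+1}^{D}\E_X[fw_lH_jB].
\]
By \eqref{eq:chaos} and the inequality $4^l/l!\le32/3$,
\[
\|E_l\|_q\le d\,2^D\Big(\frac43\,4^{-D}+\frac{4^{l-D}}{3\cdot l!}\Big)\le5d\,2^{-D}\le\eta .
\]
The weights $f(1\pm w_l)$ take values in $[0,2]$. So the definition of $M$ gives $\|\nu(c_0\pm\epsilon^{-l}c_l)\|_q\le2M+\eta$. Let $\mu(g)$ be the maximum of these $2D$ functions $\nu(c_0\pm\epsilon^{-l}c_l)$. Then
\begin{equation}\label{eq:mu}
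\E\,\mu^{q-1}\le2D\,(2M+\eta)^{q-1}.
\end{equation}

\paragraph{The Taylor expansion} For the same $x$, consider
\[
F_x(\zeta)=\E_g\,\varphi\big(u_f(g+\zeta y),B(x)\big)
=\E_g\Big[\varphi\big(u_f(g),B(x)\big)\exp\big(\zeta\langle g,y\rangle-\tfrac12\zeta^2\|y\|^2\big)\Big].
\]
The second form is a change of variables. Lemma~\ref{lem:smooth}, applied to a constant curve with $j=0$, shows that $\varphi(u_f(g),B(x))$ grows at most polynomially in $g$. The second form is therefore entire in $\zeta$. Its Taylor polynomial of degree $D$ at the origin, evaluated at $\zeta=1$, is
\[
T_x=\E_g\big[\varphi(u_f(g),B(x))\,H_{\le D}(g,Y(x))\big].
\]
By \eqref{eq:phi} we have $F_x(1)\ge0$. To bound the remainder we differentiate the first form $D+1=q-2$ times on $[0,1]$. Lemma~\ref{lem:smooth} applies for each $g$, since $1/(8\epsilon)=25$. By \eqref{eq:mu}, its bounds are integrable, so we may differentiate under the expectation. Taylor's theorem gives
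\[
-T_x\le\sup_{0\le\zeta\le1}\frac{|F_x^{(D+1)}(\zeta)|}{(D+1)!}\le2Dd^2\,(4M+2\eta)^{q-1}(8\epsilon)^{q-2}.
\]

Now multiply by $f(x)\in[0,1]$ and average over $x$. Since $\varphi$ is linear in its second argument, \eqref{eq:phi} gives
\[
\E_X[f(X)T_X]=\E_g\,\varphi\big(u_f(g),u_f(g)\big)\le-M^q .
\]
Consequently
\[
M^q\le2Dd^2\,(4M+2\eta)^{q-1}(8\epsilon)^{q-2}.
\]
Suppose that $M\ge\eta$. Then $4M+2\eta\le6M$. Dividing by $M^{q-1}$ and using $48\epsilon<1/4$, we get
\[
M\le12Dd^2(48\epsilon)^{D+1}\le3Dd^2\,4^{-D}\le\tfrac32\,d^2\,2^{-D}<\eta .
\]
This is a contradiction. Hence $M<\eta$, as required. $\square$

\end{document}
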